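# A short proof that permeable sets are removable for intrinsically Lipschitz maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leobacher and Steinicke proved that a continuous map between metric spaces which is intrinsically $L$-Lipschitz outside a permeable set is intrinsically $L$-Lipschitz everywhere. Their proof replaces a path by an injective one and then uses transfinite induction and the Cantor–Bendixson theorem. We prove the full theorem in a few lines from the intermediate value theorem, without modifying the path. The same argument gives a sharp inequality for arbitrary exception sets.

## 1. The theorem and its known proofs

Let $(M,d)$ and $(Y,d_Y)$ be metric spaces. A *path* is a continuous map $\gamma\colon[a,b]\to M$. Its length $\ell(\gamma)$ is the supremum of the sums $\sum_i d(\gamma(t_{i-1}),\gamma(t_i))$ over all partitions of $[a,b]$.

For $E\subseteq M$ and $x,y\in E$, let $\rho_E(x,y)\in[0,\infty]$ be the infimum of the lengths of paths in $E$ from $x$ to $y$. A map $f\colon M\to Y$ is *intrinsically $L$-Lipschitz on $E$* if
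$$d_Y(f(x),f(y))\le L\,\rho_E(x,y)\qquad\text{whenever } x,y\in E \text{ and } \rho_E(x,y)<\infty .$$

For a set $\Theta\subseteq M$ and a path $\gamma$, put
$$K_\gamma=\overline{\gamma([a,b])\cap\Theta}.$$
The set $\Theta$ is *permeable* if, whenever $\rho_M(x,y)<\infty$ and $\varepsilon>0$, there is a path $\gamma$ from $x$ to $y$ such that $\ell(\gamma)<\rho_M(x,y)+\varepsilon$ and $K_\gamma$ is countable. Throughout, "countable" includes "finite".

**Theorem 1** (Leobacher–Steinicke [6, Theorem 15]). *Let $\Theta\subseteq M$ be permeable. Every continuous map $f\colon M\to Y$ which is intrinsically $L$-Lipschitz on $M\setminus\Theta$ is intrinsically $L$-Lipschitz on $M$.*

### Previous work

Leobacher and Szölgyenyi [7, Lemma 3.6] proved a Euclidean special case, in which the paths meet $\Theta$ in finite sets. The proof of the general theorem in [6] has three stages:

1. Replace the path by an injective path, of no greater length, inside its image. This is deduced from results on the Hausdorff measure of continua.
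2. Parametrize the new path by arc length.
3. Prove the Lipschitz estimate by transfinite induction over the Cantor–Bendixson derivatives of the countable closed set $\gamma^{-1}(K_\gamma)$.

The later papers [1] and [5] refer to [6] for the result, and I know of no other published proof of it.

Stage 3 can be replaced by a known one-variable theorem. Craig, Feinstein and Patrick [3] show that a continuous real function on an interval is $L$-Lipschitz if its pointwise Lipschitz constant is at most $L$ outside a set with no perfect subset. This connection is noted in [6]. The classical mean value inequality with countably many exceptional points [4, §8.5] would also do.

Neither substitution removes stages 1 and 2. Those theorems need a small set of exceptional *times*, whereas permeability gives a small set of exceptional *points*. For example, let $C$ be the middle-thirds Cantor set and $\Theta=\{0\}\subset\mathbb R$. The unit-speed path $\gamma(t)=\operatorname{dist}(t,C)$, $t\in[0,1]$, has $K_\gamma=\{0\}$ but $\gamma^{-1}(K_\gamma)=C$.

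### What is new

The proof in Section 2 dispenses with all three stages and invokes no one-variable removability theorem. It uses only the intermediate value theorem, the uncountability of an interval, and the additivity and continuity of length.

We consider the last time at which a continuous function takes a given value. This device is classical: it underlies Zygmund's monotonicity criterion for Dini derivatives (see [8, Chapter VI, §7]). The additional observation is that the inequality obtained at such a time also forbids the path from returning to the same point. It therefore produces distinct points of $K_\gamma$ directly, even if the path is not injective.

Section 3 extracts a quantitative strengthening of Theorem 1. Section 4, which is independent of the rest, gives a short proof of the other principal result of [6], on Lipschitz submanifolds.

## 2. Proof of Theorem 1

Let $\gamma\colon[a,b]\to M$ be a path of finite length from $x$ to $y$ with $K_\gamma$ countable. By permeability, it suffices to show that $d_Y(f(x),f(y))\le L\,\ell(\gamma)$.

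Suppose not. Then the continuous function
$$h(t)=d_Y\big(f(x),f(\gamma(t))\big)-L\,\ell(\gamma|_{[a,t]})$$
satisfies $h(a)=0<h(b)$. For each $c\in(0,h(b))$, let $t_c<b$ be the last time at which $h$ equals $c$. By continuity and the intermediate value theorem, $t_c$ exists and $h>c$ on $(t_c,b]$. So for every $t\in(t_c,b]$, the triangle inequality gives
$$d_Y\big(f(\gamma(t_c)),f(\gamma(t))\big)-L\,\ell(\gamma|_{[t_c,t]})\;\ge\;h(t)-h(t_c)\;>\;0. \tag{1}$$
This has two consequences.

* **Each point $\gamma(t_c)$ lies in $K_\gamma$.** Since $f$ is intrinsically $L$-Lipschitz on $M\setminus\Theta$, (1) forces every subpath $\gamma|_{[t_c,t]}$ with $t>t_c$ to meet $\Theta$. Now let $t\downarrow t_c$.
* **The points $\gamma(t_c)$ are distinct.** The times $t_c$ are distinct, and (1) shows that $\gamma(t)\ne\gamma(t_c)$ for all $t>t_c$.

Thus $c\mapsto\gamma(t_c)$ injects the interval $(0,h(b))$ into the countable set $K_\gamma$, a contradiction. ∎

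**The properties of length used above.** These are textbook facts [2, §2.3], also needed for the arc-length parametrization in [6]. For completeness, additivity holds because inserting a point into a partition does not decrease its sum. For continuity of $t\mapsto\ell(\gamma|_{[a,t]})$, choose a partition whose sum exceeds $\ell(\gamma)-\varepsilon$. If $s<t$ lie in the same closed interval of this partition, inserting them gives $\ell(\gamma|_{[s,t]})<d(\gamma(s),\gamma(t))+\varepsilon$. Continuity of $\gamma$ then gives the claim.

## 3. Arbitrary exception sets

For $A\subseteq Y$, let $\mathcal H^1_\infty(A)$ be the infimum of $\sum_i\operatorname{diam}A_i$ over all countable covers $(A_i)$ of $A$. This quantity vanishes on countable sets, so the next statement contains Theorem 1.

**Theorem 2.** *Let $\Theta\subseteq M$ be any set, and let $f\colon M\to Y$ be continuous and intrinsically $L$-Lipschitz on $M\setminus\Theta$. For every path $\gamma$ of finite length from $x$ to $y$,*
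$$d_Y(f(x),f(y))\le L\,\ell(\gamma)+\mathcal H^1_\infty\big(f(K_\gamma)\big). \tag{2}$$

*Proof.* Define $h$ as in Section 2. We must show that $h(b)\le\mathcal H^1_\infty(f(K_\gamma))$, so we may assume $h(b)>0$. Countability was used only in the last sentence of the proof of Theorem 1. Hence (1) still holds, and the points $p_c=f(\gamma(t_c))$ lie in $f(K_\gamma)$.

Applying (1) to the earlier and the later of two times $t_c,t_{c'}$ gives
$$d_Y(p_c,p_{c'})\ge|c-c'|.$$
If the sets $A_i$ cover $f(K_\gamma)$, then the sets $\{c:p_c\in A_i\}$ cover $(0,h(b))$ and have diameters at most $\operatorname{diam}A_i$. Therefore $h(b)\le\sum_i\operatorname{diam}A_i$. ∎

The inequality is sharp. Take $M=[0,1]$, $\Theta=C$, $\gamma(t)=t$, $L=0$, and let $f$ be the Cantor function. Then $f(K_\gamma)=[0,1]$, and both sides of (2) equal $1$.

For Hölder maps, (2) allows a weaker hypothesis than permeability. If $f$ is $\alpha$-Hölder and $K_\gamma$ has zero $\alpha$-dimensional Hausdorff measure, then $\mathcal H^1_\infty(f(K_\gamma))=0$, because $\operatorname{diam}f(A)\le\mathrm{const}\cdot(\operatorname{diam}A)^\alpha$. For such $f$, Theorem 1 therefore remains true with "$K_\gamma$ is countable" replaced by "$\mathcal H^\alpha(K_\gamma)=0$".

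## 4. Closed Lipschitz submanifolds

Let $0\le m<n$. A set $\Theta\subseteq\mathbb R^n$ is an *$m$-dimensional Lipschitz submanifold* if every $\xi\in\Theta$ has a chart of the following kind. There are open sets $U,V\subseteq\mathbb R^n$ with $\xi\in U$, and a homeomorphism $\Psi\colon V\to U$, such that $\Psi$ and $\Psi^{-1}$ are Lipschitz on compact sets and
$$\Psi^{-1}(\Theta\cap U)=V\cap(\mathbb R^m\times\{0\}).$$

**Theorem 3** ([6, Theorem 31]). *Let $\Theta$ be a Lipschitz submanifold which is closed in $\mathbb R^n$. For all $x,y\in\mathbb R^n$ and $\varepsilon>0$, some path from $x$ to $y$ of length less than $|x-y|+\varepsilon$ meets $\Theta$ in a finite set.*

The proof in [6] first finds a polygonal path meeting $\Theta$ in a null set, and then builds detours around that set in charts. We instead translate a single segment. The counting argument is the standard one behind Banach's indicatrix theorem and Eilenberg's inequality, and I claim no novelty for it. Banach's theorem is used similarly in [1] for graphs of functions of bounded variation.

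*Proof.* If $n=1$, then $\Theta$ is closed and discrete, so the segment $[x,y]$ works. Let $n\ge2$.

If $x\in\Theta$, take a chart $\Psi$ at $x$. For small $\delta>0$, the path $t\mapsto\Psi(\Psi^{-1}(x)+te_n)$, $0\le t\le\delta$, has length $O(\delta)$ and lies in $\Theta$ only at $t=0$. The same applies to $y$. We may therefore assume that $x,y\notin\Theta$, and also that $x\ne y$.

Choose $0<r<\varepsilon/2$ so that the balls of radius $r$ about $x$ and $y$ miss $\Theta$. Let $H=(y-x)^\perp$ and $D=\{v\in H:|v|<r\}$. For $v\in D$, the polygonal path with vertices $x,\ x+v,\ y+v,\ y$ has length less than $|x-y|+\varepsilon$. Only its middle segment $I_v$ can meet $\Theta$. We show that $I_v\cap\Theta$ is finite for almost every $v\in D$.

All these intersections lie in one compact subset $S$ of $\Theta$. Finitely many Lipschitz images of $m$-dimensional cubes cover $S$. Subdividing each cube into $k^m$ equal cubes, we cover $S$ by at most $Ak^{n-1}$ balls of radius $A/k$, where $A$ does not depend on $k$.

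Let $N_k(v)$ be the number of these balls that meet $I_v$. A given ball meets $I_v$ only for $v$ in a ball of radius $A/k$ in $H$. Writing $\omega$ for the volume of the unit ball of $H$, we get
$$\int_D N_k(v)\,dv\le Ak^{n-1}\,\omega\,(A/k)^{n-1}=\omega A^n .$$
If $I_v\cap\Theta$ is infinite, then $N_k(v)\to\infty$, since any $j$ distinct points require $j$ different balls once $k$ is large. By Fatou's lemma, this happens only for a null set of $v\in D$. ∎
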